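\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\inter{\mathrm{int}}
\def\loc{\mathrm{loc}}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cF{\mathcal F}
\def\cU{\mathcal U}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\cL{\mathcal L}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title[A single measurement for the Navier--Stokes equations]{Single measurement inverse problems for the geometric Navier--Stokes equations}
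\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact connected Riemannian manifold of dimension $n\ge2$, with or without boundary, is determined up to isometry by one solution of the Navier--Stokes system. The force acts in a ball and does not depend on the manifold. It suffices to observe either the velocity at a single time on an arbitrarily small part of the ball, or one component of the velocity at a single interior point during an arbitrarily short time. If all small forces in an open set are allowed, one component at one point and one time suffices. The results hold for the Hodge, Bochner and deformation Laplacians.
\end{abstract}
\maketitle

\section{Introduction}

The motion of a viscous incompressible fluid depends on the geometry of the space that it fills. On a Riemannian manifold, as in models of planetary flows and fluid membranes, the metric enters the viscous term, the transport term and the incompressibility constraint. Kian, Oksanen and Zhao \cite{KOZ} recently studied the recovery of this geometry by stirring the fluid in a small region and observing it there. Their data consist of the velocity in that region, at a fixed time, for every small force.

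In this work we show that one force is enough. We also show that the observation region can be replaced by a single point, which may be far from the force.

\subsection{Notations and main results}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, whose boundary may be empty. Velocities and forces are 1-forms, identified with vector fields through $g$ when needed. We fix $\kappa\in\RR$, put
\[
\cV=-\Delta_H-\kappa\Ric,\qquad \Delta_H=-dd^*-d^*d,
\]
and consider
\begin{equation}\label{NS}
\begin{cases}
\p_tu+\cV u+\nabla_uu+dp=f,\quad d^*u=0,&\text{in }(0,T)\times M,\\
u=0,&\text{on }(0,T)\times\p M,\\
u=0,&\text{on }\{0\}\times M.
\end{cases}
\end{equation}
The system in \cite{KOZ} has $\kappa=0$. The choices $\kappa=1$ and $\kappa=2$ give the Bochner Laplacian and the deformation Laplacian of Ebin and Marsden \cite{EM}. We fix $T>0$ and any integer $m>n/2+3$. Solutions are taken in the parabolic Sobolev space $\cX^m$ of Section \ref{sec:NS}. They are unique, they exist for small forces, and we denote them by $u^f$.

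We compare two such manifolds $(M_1,g_1)$ and $(M_2,g_2)$, with the same $\kappa$. Let $\omega_j\subset M_j^\inter$ be nonempty open sets and $\Phi:\omega_1\to\omega_2$ a diffeomorphism. We use $\Phi$ to regard both sets as one manifold $\omega$, and identify forms on it by pull-back. No relation between $g_1$ and $g_2$ on $\omega$ is assumed. A \emph{point sensor} on $M_j$ is a functional
\[
\ell_j u=u(x_j)(e_j),\qquad x_j\in M_j^\inter,\quad 0\ne e_j\in T_{x_j}M_j.
\]
The points $x_j$ need not lie in $\omega$, and the two sensors are not assumed to be related.

Let $K\subset\omega$ be a closed coordinate ball, identified with the closed unit ball of $\RR^n$. We write $K^\circ$ for its interior and $H^j_K$ for the space of 1-forms of class $H^j$ supported in $K$.

\begin{theorem}\label{thm:single}
There is a force $f_*\in C^m([0,T];H^m_K)$, depending only on $n$, $m$ and $T$, with the following property. Let $\eps\neq0$ be such that \eqref{NS} with $f=\eps f_*$ has a solution $u_j\in\cX^m$ on $M_j$ for $j=1,2$; this holds for all small $\eps$. Assume one of the following.
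\begin{enumerate}
\item[(a)] $u_1(T,\cdot)=u_2(T,\cdot)$ on some nonempty open subset of $K^\circ$.
\item[(b)] For some point sensors, $\ell_1u_1(t)=\ell_2u_2(t)$ for all $t$ in some nonempty open subinterval of $(0,T)$.
\end{enumerate}
Then there is an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ with $\Psi=\Phi$ on $K$.
\end{theorem}

We deduce this from a result on fixed time observations by one sensor.

\begin{theorem}\label{thm:point}
Let $\ell_1,\ell_2$ be point sensors. Suppose that for every $f\in C_0^\infty((0,T)\times\omega)$ and all sufficiently small $\eps$, depending on $f$,
\begin{equation}\label{hyp}
\ell_1u_1^{\eps f}(T)=\ell_2u_2^{\eps f}(T).
\end{equation}
Then there is an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ such that $\Psi=\Phi$ on $\omega$, $\Psi(x_1)=x_2$ and $d\Psi(e_1)=e_2$.
\end{theorem}

Each of these theorems contains the main theorem of \cite{KOZ}. Indeed, if $f_*$ is constructed for an interval of length $T/2$ and started at time $T/2$, then its small multiples are admissible forces in \cite{KOZ}. Thus one value of the source-to-final value map of that paper determines the manifold.

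The force $f_*$ has any prescribed finite smoothness. Its roughness is used in case (a). We do not know whether (a) holds with a $C^\infty$ force, or with an observation set away from the force.

\begin{remark}\label{rem:linear}
Theorem \ref{thm:point} is false for the linear Stokes system. Let $n\ge4$, $\kappa=0$, and let $\ell$ be a point sensor on the round sphere $S^n$. Its stabilizer $O(n-1)$ fixes a great circle. The complement of that circle is $D\times S^{n-2}$, with metric $g_D+w^2\gamma$, where $D$ is a two-dimensional hemisphere and $\gamma$ is round. The linear data are given by $\inner{\psi(t),k}$, where $k$ is a test form and $\psi$ is the Stokes flow starting from the divergence-free part of $\ell$. By invariance, $\psi$ and the gradient part of $\ell$ are pulled back from $D$.

Replace $\gamma$ by metrics $\gamma_b$, $b\in D$, with the same volume form, equal to $\gamma$ outside a compact set and to a fixed metric of nonconstant curvature on some open set. For forms $\alpha$ pulled back from $D$, this changes none of $d^*\alpha$, $d^*d\alpha$ and $\inner{\alpha,k}$. The new metric is not round, but it has the same linear data for all forces.
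\end{remark}

\subsection{Comparison to previous literature}

The closest earlier work is \cite{KOZ}. There the data are linearized once and converted into local spectral data, and the Boundary Control method \cite{BK} is adapted to a hyperbolic Stokes system. Earlier results for fluids recover a scalar viscosity in a Euclidean domain from boundary data, see for instance \cite{LUW,LiW}. We share with \cite{KOZ} the passage to spectral projections and the plan of extending an isometry ball by ball. We use none of its results. In particular we avoid finite speed of propagation, which is stated there for all forces but needs a restriction on the force: it would make the divergence-free part of a test form vanish far from its support, contrary to Lemma \ref{lem:runge} below.

Single measurement results are known for linear diffusion equations \cite{HLYZ,KLLY}, and very recently on complete manifolds \cite{LaW}. They use analyticity in time, as we do, together with superposition, and the solution is observed on an open set over a time interval. We are not aware of an earlier result that recovers a manifold from one source and one snapshot. Our force is modeled on the universal inputs of control theory \cite{Su,SW}.

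For the linear wave equation with disjoint sources and receivers, uniqueness is known under spectral conditions \cite{LO,LNOY}. Ylinen \cite{Y} has shown that it fails in general, even when both sets are open. The use of nonlinear interaction to gain information goes back to \cite{KLU}, and was applied to disjoint sets in \cite{FLO}. Observation at a single point was introduced by Tzou \cite{Tz} for a cubic wave equation, see also \cite{NOT,ST}. In \cite{Tz} the sensor lies in the source region and records a function of time for each source. Section \ref{sec:sensor} is in the spirit of the nonlinear mirrors used there, although the argument is different.

Our recovery of the metric also uses the nonlinearity. A localized force creates a potential flow outside its support. We continue the second linearization to imaginary time, and find that a high frequency wave packet measures this flow along a geodesic. Geometric optics was used for nonlinear Schr\"odinger equations in \cite{LOSST}. The last step, reading a metric from its harmonic functions, is taken from the Poisson embedding approach \cite{LLS}. For $n\geq 3$, a solution of the smooth anisotropic Calder\'on problem has been announced in \cite{OAI}. It requires input and observation on the same open boundary patch, and we do not use it.

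\subsection{Outline of the paper}

Sections \ref{sec:prelim} and \ref{sec:stokes} collect facts on harmonic functions and the Stokes operator. Section \ref{sec:NS} treats the direct problem and its linearizations. In Section \ref{sec:sensor} we recover the velocity on an open set from a point sensor. Section \ref{sec:WKB} constructs wave packets for an auxiliary Schr\"odinger equation. Theorems \ref{thm:point} and \ref{thm:single} are proved in Sections \ref{sec:point} and \ref{sec:single}.

\section{Preliminaries}\label{sec:prelim}

Function spaces consist of forms whose degree is clear from the context. We write $\norm\cdot$ for the $L^2$ norm and $\inner{\cdot,\cdot}$ for the $L^2$ pairing, extended \emph{bilinearly} to complex forms. The notation $C^\infty_\loc$ refers to compact subsets of $M^\inter$. For open $\Omega\subset M^\inter$ let
\[
W(\Omega)=\{v\in C_0^\infty(\Omega): d^*v=0\},\qquad W=W(M^\inter).
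\]
Let $H$ and $V$ be the closures of $W$ in $L^2$ and $H^1$. The orthogonal projection onto $H$ is $Pk=k-dq_k$, where $q_k$ solves a Neumann problem for $-\Delta q_k=d^*k$. It is bounded on each $H^j$, $j\ge0$, and $q_k$ is harmonic outside $\supp k$.

Let $\Def w$ be the symmetric part of $\nabla w$, and put
\[
B(u,v)=\tfrac12P(\nabla_uv+\nabla_vu),\qquad b(u,v;w)=-\int_M\Def w(u,v)\,dV.
\]
The form $b$ is symmetric in $u,v$. If $w\in V$ and $u,v\in H\cap H^1$, with $u$ Lipschitz, integration by parts gives the first of the relations
\begin{equation}\label{b}
\inner{B(u,v),w}=b(u,v;w),\qquad |b(u,v;w)|\le C\norm u_{L^\infty}\norm v\norm w_{H^1}.
\end{equation}

Let $\varphi$ be a real function with $d\varphi\ne0$ on $\Omega$, and let $c\in C_0^\infty(\Omega)$ be a 1-form orthogonal to $d\varphi$ at each point. For $\tau>0$ we define
\begin{equation}\label{osc}
h_\tau[\varphi,c]=\frac i\tau\,d^*\big(e^{i\tau\varphi}|d\varphi|^{-2}d\varphi\wedge c\big)
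=e^{i\tau\varphi}(c+\tau^{-1}Zc)\in W(\Omega),
\end{equation}
where $Zc=i\,d^*(|d\varphi|^{-2}d\varphi\wedge c)$. The values of $d\varphi$ and $c\perp d\varphi$ at a point can be prescribed, and $c$ can be multiplied by cutoffs. We use this to pass from integral identities to pointwise ones.

\begin{lemma}\label{lem:runge}
Let $\Omega\subset M^\inter$ be nonempty, open and connected. Let $y_1,\dots,y_N\in M^\inter\setminus\overline\Omega$ be distinct, and let $\Sigma_\nu$ be a traceless symmetric 2-tensor at $y_\nu$. Then there is $k\in C_0^\infty(\Omega)$ with $dq_k(y_\nu)=0$ and $\nabla^2q_k(y_\nu)=\Sigma_\nu$ for all $\nu$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero distribution
\[
\Xi(q)=\sum_\nu \big(dq(y_\nu)(\xi_\nu)+g(\nabla^2q(y_\nu),\Sigma'_\nu)\big),
\]
with $\Sigma_\nu'$ symmetric and traceless, that annihilates every $q_k$. As $\Xi(1)=0$, we can solve $-\Delta G=\Xi$ with the Neumann condition. Then $\inner{dG,k}=\Xi(q_k)=0$, so $G$ is constant on $\Omega$. By unique continuation, after subtracting a constant, $G$ is supported in $\{y_1,\dots,y_N\}$. Since $\Delta G$ has order at most two, $G=\sum a_\nu\delta_{y_\nu}$. Thus $\Xi(q)=-\sum a_\nu\Delta q(y_\nu)$. The $\Sigma'_\nu$ being traceless, all $a_\nu$ vanish, a contradiction.
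\end{proof}

\section{Stationary Stokes system}\label{sec:stokes}

Let $A=P\cV$, with domain $V\cap H^2$. It is the self-adjoint operator in $H$ associated with the form
\[
\mathfrak a(u,v)=\inner{\nabla u,\nabla v}+(1-\kappa)\inner{\Ric u,v},\qquad u,v\in V.
\]
It is bounded below and has compact resolvent. We use the regularity theorem for the Stokes system \cite[Chapter 17, Appendix A]{Ta}: if $u\in V$ and $Au\in H^j$, $j\ge0$, then
\begin{equation}\label{ell}
\norm u_{H^{j+2}}\le C_j(\norm{Au}_{H^j}+\norm u).
\end{equation}
Put $R_z=(A+z)^{-1}$. For $\operatorname{Re}z\ge z_0$, with $z_0$ large, we have $\norm{R_z}\le C/|z|$. Together with \eqref{ell} and the interpolation inequality, this gives, for $F\in H\cap H^j$,
\begin{equation}\label{res}
\norm{R_zF}_{H^{j+2}}+|z|^{j/2+1}\norm{R_zF}\le C_j(\norm F_{H^j}+|z|^{j/2}\norm F).
\end{equation}
We denote by $\Pi_\lambda$ the orthogonal projection of $L^2$ onto $\ker(A-\lambda)$, and by $E$ the space of finite sums of eigenfunctions.

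\begin{lemma}\label{lem:ucp}
Let $\Omega\subset M^\inter$ be open and connected. Suppose that $(u,p)$ is smooth and $(\cV+z)u+dp=0$, $d^*u=0$ in $\Omega$. If $u$ vanishes on a nonempty open subset, then $u=0$. Consequently $\Pi_\lambda C_0^\infty(\Omega')=\ker(A-\lambda)$ for every nonempty open $\Omega'\subset M^\inter$.
\end{lemma}

\begin{proof}
We may assume that $p$ also vanishes on a ball where $u=0$. Applying $d^*$ to the equation gives $\Delta p=-\kappa d^*(\Ric u)$. Thus the vector $y$ formed by $p$ and the components of $u$ satisfies $|\Delta y|\le C(|y|+|\nabla y|)$ locally. By Aronszajn's theorem \cite{Ar}, solutions of such inequalities have the unique continuation property. For the last claim, an eigenfunction orthogonal to $C_0^\infty(\Omega')$ vanishes on $\Omega'$.
\end{proof}

\begin{lemma}\label{lem:int}
If $F_z$ is bounded in $L^2$ and in $C^\infty_\loc$ as $z\to+\infty$, then so is $zR_zPF_z$. Every $v\in W$ is a limit of elements of $E$, simultaneously in $H^1$ and in $C^\infty_\loc$.
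\end{lemma}

\begin{proof}
The form $w=zR_zPF_z$ is bounded in $L^2$, and
\[
(z-\Delta_H)dw=z\,dF_z+\kappa\,d(\Ric w).
\]
Suppose that $w$ is bounded in $H^j_\loc$ and let $\chi$ be an interior cutoff. Then $(z-\Delta_H)(\chi\,dw)-z\chi\,dF_z$ is bounded in $H^{j-2}$. On a closed manifold containing $M$, the operators
\[
(z-\Delta_H)^{-1}:H^{j-2}\to H^j,\qquad z(z-\Delta_H)^{-1}:H^j\to H^j
\]
are bounded uniformly in $z\ge1$. Hence $dw$ is bounded in $H^j_\loc$. As $d^*w=0$, the form $w$ is bounded in $H^{j+1}_\loc$. The first claim follows by induction.

For $v\in W$ and fixed $N$, we have $(zR_z)^Nv\to v$ in $V$. By the first claim the convergence also holds in $C^\infty_\loc$. These forms lie in $D(A^N)$, so their eigenfunction expansions converge in $H^{2N}$. Since $N$ is arbitrary, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\phi\in E$, $h\in H\cap C^\infty(M)$ and $\lambda\in\RR$. Then, as $z\to+\infty$,
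\[
z^2R_zB(\phi,R_{z+\lambda}h)\longrightarrow B(\phi,h)\quad\text{in }C^\infty_\loc.
\]
\end{lemma}

\begin{proof}
Put $u=zR_{z+\lambda}h$. Then $u\to h$ in $L^2$ and $C^\infty_\loc$, $\norm u_{H^1}^2\le Cz$, and
\[
\mathfrak a(u,y)+(z+\lambda)\inner{u,y}=z\inner{h,y},\qquad y\in V.
\]
The Lie bracket $Xy=[\phi,y]$ preserves $V\cap C^\infty(M)$. Since $\phi$ is divergence free and vanishes on $\p M$, integration by parts gives
\begin{align*}
|\inner{Xy,y'}+\inner{y,Xy'}|&\le C\norm y\norm{y'},\\
|\mathfrak a(Xy,y')+\mathfrak a(y,Xy')|&\le C\norm y_{H^1}\norm{y'}_{H^1}.
\end{align*}
Let $w=Xu$ and test the equation with $y=Xw$. We obtain
\[
\mathfrak a(w,w)+(z+\lambda)\norm w^2\le C\sqrt z\,\norm w_{H^1}+Cz\norm w ,
\]
so $\norm w\le C$ for large $z$. Therefore $F_z=\frac12(\nabla_\phi u+\nabla_u\phi)=\frac12w+\nabla_u\phi$ is bounded in $L^2$ and in $C^\infty_\loc$. It tends weakly to $\frac12(\nabla_\phi h+\nabla_h\phi)$. As $zR_z\to I$ strongly on $H$, the forms $zR_zPF_z$ tend weakly to $B(\phi,h)$. Lemma \ref{lem:int} upgrades this to convergence in $C^\infty_\loc$.
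\end{proof}

\section{Nonstationary Navier--Stokes system and linearization}\label{sec:NS}

In this section $M$ may be disconnected. For integers $j\geq0$, let $\cY^j$ be the space of forms on $(-\infty,T)\times M$ that vanish for $t<0$ and belong to $L^2(H^j)\cap H^{j/2}(L^2)$. Put
\[
\cX^j=\{u\in\cY^{j+2}:u(t)\in V\text{ for a.e. }t\}.
\]
We use the standard properties of these parabolic Sobolev spaces (cf.\ \cite[Chapter 4]{LM}): $\cX^j\subset C([0,T];H^{j+1})$, the inclusion $\cY^{j+1}\subset\cY^j$ is compact, $\nabla$ maps $\cY^{j+1}$ to $\cY^j$, and multiplication by an element of $\cY^{m+1}$ is bounded on $\cY^j$ for $j\le m+1$. By \eqref{res}, the Laplace transform and Plancherel's theorem,
\begin{equation}\label{iso}
\p_t+A:\cX^j\to P\cY^j\quad\text{is an isomorphism for every }j\ge0.
\end{equation}
Moreover $B:\cX^m\times\cX^j\to P\cY^{j+1}$ is bounded for $0\le j\le m$.

\subsection{Analytic dependence}

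\begin{proposition}\label{prop:direct}
The set $\cF$ of $f\in\cY^m$ for which \eqref{NS} has a solution $u^f\in\cX^m$ is an open neighborhood of zero. The restriction of $u^f$ to $[0,t]$ is uniquely determined by that of $f$, and $f\mapsto u^f$ is real analytic. More generally, if $f\in\cF$, then
\begin{equation}\label{beta}
\p_tu+(1+\beta(t))(Au+B(u,u))=PF
\end{equation}
has a solution $u(\beta,F)\in\cX^m$ that is a bounded holomorphic function of $(\beta,F)$ in a complex neighborhood of $(0,f)$ in $C^m([0,T])\times\cY^m$.
\end{proposition}

\begin{proof}
Elements of $\cX^m$ are bounded together with their spatial gradients. The $L^2$ energy estimate and Gr\"onwall's inequality therefore give uniqueness on each $[0,t]$, also for \eqref{beta} with real $\beta>-1$. They also show that $\p_t+A+2B(u^f,\cdot):\cX^m\to P\cY^m$ is injective. This operator is a compact perturbation of \eqref{iso}, hence an isomorphism. The holomorphic implicit function theorem completes the proof.
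\end{proof}

We use the change of time of Angenent \cite{An}. Let $f\in\cF$, and let $\zeta\in C^\infty([0,T])$ be real and vanish near $0$. Suppose that near $\supp\zeta$ the force $f$ coincides with a real analytic $H^m$-valued function on an open subset of $\RR$. For small complex $\mu$ put
\[
F_\mu(t)=(1+\mu\zeta'(t))f(t+\mu\zeta(t)).
\]
For real $\mu$ with $1+\mu\zeta'>0$, uniqueness gives
\begin{equation}\label{time}
u(\mu\zeta',F_\mu)(t)=u^f(t+\mu\zeta(t))\qquad\text{whenever }t+\mu\zeta(t)\le T.
\end{equation}
The left side is holomorphic in $\mu$. In particular, if $f$ is analytic on $(0,\infty)$, then $u^f$ is analytic on $(0,T]$ with values in $H^{m+1}$.

\subsection{First and second linearization}

Let $S^f(t,s)$, $s\le t$, be the evolution operator in $H$ of
\[
\p_tv+Av+2B(u^f,v)=0.
\]
The operator $B(u^f(t),\cdot)$ and its adjoint $w\mapsto-P(\Def w(u^f(t),\cdot))$ are bounded from $V$ to $H$, continuously in $t$. So $S^f$ and its adjoint, which solves a backward problem of the same type, are strongly continuous in $H$, and the solutions lie in $L^2(V)$. Multiply a solution by cutoffs vanishing near its initial time and apply \eqref{iso} with $j=0,\dots,m$ in turn. We find that, away from the initial time, solutions of both problems are continuous with values in $V\cap H^{m+1}$, and depend continuously on $f$ and on the initial value in $H$.

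Given a point sensor $\ell$, we can thus define $\psi^f(t)\in H$ by
\[
\inner{\psi^f(t),y}=\ell S^f(T,t)y,\qquad y\in H,\quad t<T.
\]
Since $\psi^f(t)=S^f(t',t)^*\psi^f(t')$ for $t<t'<T$, the map $(f,t)\mapsto\psi^f(t)$ is continuous from $\cF\times[0,T)$ to $V\cap H^{m+1}$. If $k\in\cY^m$ vanishes near $t=T$, then
\begin{equation}\label{first}
\p_\eps\,\ell u^{f+\eps k}(T)\big|_{\eps=0}=\int_0^T\inner{\psi^f(t),k(t)}\,dt.
\end{equation}

\begin{lemma}\label{lem:second}
Let $\ell$ be a continuous linear functional on $H^{m+1}$, let $k,k'$ be smooth 1-forms and $0<t_0\le T$. Suppose that
\[
\p_\eps\p_{\eps'}\,\ell u^{\eps\alpha k+\eps'\tilde\alpha k'}(t_0)\big|_{\eps=\eps'=0}=0
\qquad\text{for all }\alpha,\tilde\alpha\in C_0^\infty(0,t_0).
\]
Then, for every $\lambda$, the function $\ell R_zB(\Pi_\lambda k',R_{z+\lambda}Pk)$ is a polynomial in $z$.
\end{lemma}

\begin{proof}
Take $\supp\tilde\alpha\subset(0,t_0/2)$ and $\supp\alpha\subset(t_0/2,t_0)$. Let $v$ and $\tilde v$ be the Stokes solutions with forces $\alpha k$ and $\tilde\alpha k'$. The mixed derivative $w$ of the solution satisfies $\p_tw+Aw=-2B(\tilde v,v)$. Writing $\phi_\lambda=\Pi_\lambda k'$, we have for $t\ge t_0/2$
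\[
\tilde v(t)=\int\tilde\alpha(s)\sum_\lambda e^{-\lambda(t-s)}\phi_\lambda\,ds,
\]
with convergence in $C^\infty$. Let $w_\lambda$ solve $\p_tw_\lambda+Aw_\lambda=B(\phi_\lambda,e^{-\lambda t}v)$ with zero initial value. Since $\tilde\alpha$ is arbitrary, $\sum_\lambda e^{\lambda s}\ell w_\lambda(t_0)=0$ for $0<s<t_0/2$. By uniqueness for Dirichlet series, $\ell w_\lambda(t_0)=0$ for each $\lambda$.

Now $w_\lambda$ is the convolution of $\alpha(t)e^{-\lambda t}$ with
\[
J(t)=\int_0^te^{-(t-s)A}B(\phi_\lambda,e^{-s(A+\lambda)}Pk)\,ds,\qquad t>0,
\]
extended by zero to $t\le 0$. The Laplace transform of $J$ is $R_zB(\phi_\lambda,R_{z+\lambda}Pk)$. By \eqref{res} it is polynomially bounded in $H^{m+1}$ on a right half-plane. Thus $\ell J$ is a distribution supported in $[0,\infty)$, and we have shown that it vanishes on $(0,t_0/2)$.

The substitution $s=t\sigma$ shows that $J$ is analytic on $(0,\infty)$ with values in $H$. The equation $AJ=B(\phi_\lambda,e^{-t(A+\lambda)}Pk)-J'$ and \eqref{ell} then give analyticity with values in every $H^j$. Hence $\ell J$ is supported at $t=0$, and its Laplace transform is a polynomial.
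\end{proof}

\section{Recovery of the local velocity from a point sensor}\label{sec:sensor}

From now until the end of Section \ref{sec:point} we assume the hypothesis of Theorem \ref{thm:point}. Let $\cU$ be the convex set of forces that have compact support in $(0,T)\times\omega$ and norm less than $\delta$ in $\cY^m$ on both manifolds. We take $\delta$ so small that $\cU\subset\cF_1\cap\cF_2$. Analyticity along rays and mollification turn \eqref{hyp} into
\begin{equation}\label{hypU}
\ell_1u_1^f(T)=\ell_2u_2^f(T),\qquad f\in\cU.
\end{equation}
In this section, objects without an index belong to $M_1$.

\subsection{The sensor detects strain in the source region}

\begin{proposition}\label{prop:nondeg}
There are $f\in\cU$ and $t_0\in(0,T)$ such that $\Def\psi^f(t_0)$ does not vanish identically on $\omega$.
\end{proposition}

\begin{proof}
Suppose the contrary. Let $\Omega$ be a coordinate ball with closure in $\omega\setminus\{x_1\}$. Let $\mathcal K$ be the space of Killing fields on $\Omega$, and $N=\dim\mathcal K<\infty$. Take $k\in C_0^\infty(\Omega)$ orthogonal to $\mathcal K$. By \eqref{first}, the derivative of $\ell u^f(T)$ in the direction $\alpha(t)k$ vanishes for all $f\in\cU$ and $\alpha\in C_0^\infty(0,T)$.

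Differentiate at $f=0$ and apply Lemmas \ref{lem:second} and \ref{lem:ucp}. For every eigenfunction $\phi$, with eigenvalue $\lambda$, the function $\ell R_zB(\phi,R_{z+\lambda}Pk)$ is a polynomial. By Lemma \ref{lem:limit}, its product with $z^2$ tends to $\ell B(\phi,Pk)$. So the polynomial and this limit are both zero. Lemma \ref{lem:int} and interior regularity for $P$ now give
\begin{equation}\label{lB}
\ell B(v,Pk)=0,\qquad v\in W.
\end{equation}

Let $G$ solve the Neumann problem for $-\Delta G=\Xi$, where $\Xi(q)=dq(x_1)(e_1)$. Then $\ell PF=-\inner{F,dG}$ for test forms $F$ supported away from $x_1$. For $v\in W(M^\inter\setminus\{x_1\})$, integration by parts turns \eqref{lB} into
\[
\int_M\nabla^2G(v,Pk)\,dV=0.
\]
Taking for $v$ the codifferential of a 2-form, we see that the 1-form $\nabla^2G(\cdot,Pk)$ is closed away from $x_1$. At a point $x\notin\overline\Omega\cup\{x_1\}$ where $dq_k(x)=0$, this says that $\nabla^2G(x)$ commutes with $\nabla^2q_k(x)$.

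Call $x\in M^\inter\setminus\overline\Omega$ exceptional if the Hessians $\nabla^2q_k(x)$, with $k\perp\mathcal K$ and $dq_k(x)=0$, do not give all traceless symmetric tensors. There are at most $N$ exceptional points. Indeed, at $N+1$ such points, the attainable tuples of Hessians would form a space of codimension at least $N+1$. By Lemma \ref{lem:runge} that codimension is at most $N$.

At all other points $x\ne x_1$, the traceless tensor $\nabla^2G(x)$ commutes with every traceless symmetric tensor, and so it vanishes. Thus $|dG|$ is constant on a punctured neighborhood of $x_1$. This is impossible, because $G$ has a dipole singularity at $x_1$ and is unbounded there.
\end{proof}

\subsection{Determination of the metric and the velocity on an open set}

Fix $f\in\cU$ and $t_0\in(0,T)$, and put
\begin{align*}
\cU_0&=\{\tilde f\in\cU:\tilde f=f\text{ for }t\le t_0\},\\
\omega_0&=\{x\in\omega:\Def\psi^f(t_0,x)\ne0\}.
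\end{align*}
We call $y\in H$ \emph{invisible} if $\inner{\psi^{\tilde f}(t_0),y}=0$ for every $\tilde f\in\cU_0$.

\begin{lemma}\label{lem:invisible}
If $y\in H\cap C^1(M)$ is invisible, then $y=0$ on $\omega_0$.
\end{lemma}

\begin{proof}
First let $y\in H$ be any invisible form. Let $\tilde f\in\cU_0$, $u=u^{\tilde f}$, $h\in W(\omega)$ and $\alpha\in C_0^\infty(t_0,T)$. Then $u+\eps\alpha h$ solves \eqref{NS} with the force
\[
f_\eps=\tilde f+\eps\big(\alpha'h+\alpha(\cV h+\nabla_uh+\nabla_hu)\big)+\eps^2\alpha^2\nabla_hh,
\]
which lies in $\cU_0$ for small $\eps$. By Duhamel's formula,
\[
0=\ell\big(S^{f_\eps}(T,t_0)-S^{\tilde f}(T,t_0)\big)y
=-2\eps\int\alpha(t)\,b\big(h,S^{f_\eps}(t,t_0)y;\psi^{\tilde f}(t)\big)\,dt.
\]
Divide by $\eps$, let $\eps\to0$, and then concentrate $\alpha$ at $t_0$. We obtain
\begin{equation}\label{inv}
b(h,y;\psi^{\tilde f}(t_0))=0,\qquad h\in W(\omega),\quad\tilde f\in\cU_0.
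\end{equation}

If $y\in C^1$, this says that $B(h,y)$ is invisible. Applying \eqref{inv} to that form gives
\[
b(h',B(h,y);\psi^f(t_0))=0,\qquad h,h'\in W(\omega).
\]
Take $h=h_\tau[\varphi,c]$ with real $c$, and $h'=\bar h$. The bracket $[y,h]$ is divergence free and compactly supported, so
\[
2B(h,y)=[y,h]+2P\nabla_hy=i\tau\,d\varphi(y)e^{i\tau\varphi}c+O_{L^2}(1).
\]
Letting $\tau\to\infty$ and localizing, we find that
\[
\xi(y(x))\,\Def\psi^f(t_0,x)(c,c)=0\qquad\text{for }x\in\omega,\ \xi\ne0,\ c\perp\xi.
\]
If $y(x)\ne0$, every $c$ not parallel to $y(x)$ is orthogonal to some $\xi$ with $\xi(y(x))\ne0$. Hence $\Def\psi^f(t_0,x)=0$.
\end{proof}

\begin{proposition}\label{prop:local}
There are $t_0\in(0,T)$ and a nonempty open set $\Omega\subset\omega$ on which $g_1=g_2$ and $u_1^f(t_0)=u_2^f(t_0)$ for all $f\in\cU$.
\end{proposition}

\begin{proof}
We first prove both equalities on $\omega_0$, for fixed $f$ and $t_0$. Using the metric $g_j$, put
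\[
\cD_j(t)h=\cV_jh+\nabla_{u_j^f(t)}h+\nabla_hu_j^f(t).
\]
Let $h\in W_2(\omega_0)$, $\alpha\in C_0^\infty(0,t_0)$ and $k=\alpha'h+\alpha\cD_2h$. For each $\tilde f\in\cU_0$, the derivative of $u_2^{\tilde f}$ in the direction $k$ is $\alpha h$, which vanishes at time $T$. By \eqref{hypU}, the corresponding derivative of $\ell_1u_1^{\tilde f}(T)$ vanishes too. This means that
\[
y=\int_0^{t_0}S^f(t_0,t)Pk(t)\,dt\in H\cap H^{m+1}
\]
is invisible. By Lemma \ref{lem:invisible} it vanishes on $\omega_0$.

Let $h'\in W_1(\omega_0)$ and $\eta(t)=S^f(t_0,t)^*h'$. Since $\inner{y,h'}=0$ for every $\alpha$,
\[
\frac d{dt}\inner{h,\eta(t)}=\inner{\cD_2(t)h,\eta(t)},\qquad 0<t<t_0,
\]
and the right side is continuous up to $t_0$. On the other hand, with $\cD_1^*$ the formal adjoint,
\[
\eta(t)=h'-\int_t^{t_0}S^f(s,t)^*P\cD_1(s)^*h'\,ds.
\]
Comparing the derivatives at $t_0$ yields
\begin{equation}\label{symbols}
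\inner{\cD_2(t_0)h,h'}=\inner{h,P\cD_1(t_0)^*h'}.
\end{equation}

Take $h=h_\tau[\varphi,c]$, formed with $g_2$, and $h'=\overline{h_\tau[\varphi,c']}$, formed with $g_1$, where $c,c'$ are real. As $P\Delta_Hh'=\Delta_Hh'$, the terms of order $\tau^2$ give
\[
\int\big(|d\varphi|_{g_2}^2-|d\varphi|_{g_1}^2\big)\,g_1(c,c')\,dV=0.
\]
Choose $c'$ to be the $g_1$-orthogonal projection of $c$ onto $d\varphi^\perp$. Where $c\neq0$ it is not parallel to $d\varphi$, and so $g_1(c,c')>0$. Localizing, we get $g_1=g_2$ on $\omega_0$.

Now $Ph=h$, and \eqref{symbols} becomes $\inner{\nabla_vh+\nabla_hv,h'}=0$, where $v=u_2^f(t_0)-u_1^f(t_0)$. With $c'=c$, the terms of order $\tau$ give $\int d\varphi(v)|c|^2dV=0$. Hence $v=0$ on $\omega_0$.

Finally take $f=f_0$ and $t_0$ from Proposition \ref{prop:nondeg}, and a ball $\Omega$ with closure in the corresponding set $\omega_0$. By continuity, $\Def\psi^f(t_0)$ has no zero on $\Omega$ for $f\in\cU$ near $f_0$. For these $f$ we have $u_1^f(t_0)=u_2^f(t_0)$ on $\Omega$. Analyticity along segments starting at $f_0$ extends this to all $f\in\cU$.
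\end{proof}

\section{Auxiliary Schr\"odinger--Stokes problem}\label{sec:WKB}

Let $y\in M^\inter$. We call $r>0$ \emph{admissible} at $y$ if $\exp_y$ is a diffeomorphism from the ball of radius $r$ onto an open subset of $M^\inter$. Let $\rho=|x|$ in the resulting normal coordinates. Fix $r_0,s_0>0$ with $2r_0+2s_0<r$, and a real 1-form $c\perp d\rho$ with compact support in $\{r_0<\rho<2r_0\}$. Put
\[
k_\tau=h_\tau[\rho,c],\qquad w_\tau(s)=e^{-isA/\tau}k_\tau,\qquad\cT=\p_s+2\nabla_{\p_\rho}+\Delta\rho.
\]
Let $c_0(s)$ solve $\cT c_0=0$, $c_0(0)=c$. Then $\p_s|c_0|^2+2\operatorname{div}(|c_0|^2\p_\rho)=0$. In other words,
\begin{equation}\label{push}
|c_0(s)|^2dV\text{ is the push-forward of }|c|^2dV\text{ by }x\mapsto x+2s\,x/|x|.
\end{equation}

\begin{lemma}\label{lem:WKB}
For every $N$ there are forms $v_\tau(s)=e^{i\tau(\rho-s)}(c_0(s)+O_{C^1}(\tau^{-1}))\in W$ such that $\norm{w_\tau(s)-v_\tau(s)}_{H^1}\le C\tau^{-N}$ for $0\le s\le s_0$ and $\tau\geq1$.
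\end{lemma}

\begin{proof}
We look for 1-forms $c_\nu(s)\perp d\rho$ and functions $p_\nu(s)$, $0\le\nu\le L$, and set
\[
v_\tau=e^{-i\tau s}h_\tau\Big[\rho,\sum_\nu\tau^{-\nu}c_\nu\Big],\qquad p=e^{i\tau(\rho-s)}\sum_\nu\tau^{-\nu}p_\nu.
\]
Write $a_\nu=c_\nu+Zc_{\nu-1}$, where $c_\nu$ and $p_\nu$ are zero for indices out of range. As $|d\rho|=1$,
\[
(\tau\p_s+i\cV)v_\tau+dp
=e^{i\tau(\rho-s)}\sum_\nu\tau^{1-\nu}\big(\cT a_\nu+i\cV a_{\nu-1}+ip_\nu\,d\rho+dp_{\nu-1}\big).
\]
Since $\nabla_{\p_\rho}d\rho=0$, the operator $\cT$ preserves orthogonality to $d\rho$. The part of the $\nu$th bracket orthogonal to $d\rho$ thus gives a transport equation for $c_\nu$, which we solve with $c_\nu(0)=0$ for $\nu\ge1$. The radial part then determines $p_\nu$. All these coefficients have compact support in $\{r_0+2s<\rho<2r_0+2s\}$.

We have $v_\tau(s)\in W$, $v_\tau(0)=k_\tau$ and $\norm{(\tau\p_s+iA)v_\tau}\le C\tau^{-L}$. Duhamel's formula gives $\norm{w_\tau-v_\tau}\le C\tau^{-L}$. Both $w_\tau$ and $v_\tau$ are $O(\tau^2)$ in $D(A)$, so interpolation gives $\norm{w_\tau-v_\tau}_{H^1}\le C\tau^{1-L/2}$. Take $L=2N+2$.
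\end{proof}

The next lemma says that the packet measures the radial component of a flow $h$.

\begin{lemma}\label{lem:probe}
Let $h\in H\cap C^\infty(M)$, $X\in C_0^\infty(0,s_0)$, $\chi=-X'$, and
\[
u_\tau(s)=\int_0^\infty\chi(s+\sigma)e^{-i\sigma A/\tau}h\,d\sigma,\qquad s\ge0.
\]
Then $\sup_s\norm{u_\tau(s)}_{L^\infty}$ grows at most polynomially in $\tau$, and
\[
\lim_{\tau\to\infty}\frac1\tau\int_0^{s_0}b(\overline{w_\tau},u_\tau;w_\tau)\,ds
=-\frac i2\int_0^{s_0}X(s)\int_Mh(\p_\rho)|c_0(s)|^2\,dV\,ds.
\]
\end{lemma}

\begin{proof}
Write $u_\tau=u[\chi]$. Integration by parts gives $Au[\chi]=-i\tau(u[\chi']+\chi(s)h)$. By \eqref{ell} and induction, $\norm{u_\tau}_{H^{2j}}\le C_j\tau^j$, which proves the first claim. By \eqref{b} and Lemma \ref{lem:WKB} with large $N$, we may therefore replace $w_\tau$ by $v_\tau$ in the limit. Since $c_0\perp d\rho$,
\[
\tau^{-1}\Def v_\tau(\overline{v_\tau},\cdot)=\tfrac i2|c_0|^2d\rho+O_{L^\infty}(\tau^{-1}).
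\]
Finally, $u_\tau(s)\to X(s)h$ in $L^2$, uniformly in $s$.
\end{proof}

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

\subsection{Recovery of the spectral data}

Let $t_0$ and $\Omega$ be as in Proposition \ref{prop:local}. Linearizing that proposition at $f=0$, we see that $e^{-tA_1}P_1k=e^{-tA_2}P_2k$ on $\Omega$ for $0<t<t_0$ and $k\in C_0^\infty(\omega)$. By uniqueness for Dirichlet series,
\begin{equation}\label{proj}
\Pi_{1,\lambda}k=\Pi_{2,\lambda}k\quad\text{on }\Omega,\qquad\lambda\in\RR,\quad k\in C_0^\infty(\omega).
\end{equation}
As $g_1=g_2$ on $\Omega$, it follows that $\norm{\Pi_{1,\lambda}k}=\norm{\Pi_{2,\lambda}k}$ for $k\in C_0^\infty(\Omega)$. By Lemma \ref{lem:ucp}, the rule $U\Pi_{1,\lambda}k=\Pi_{2,\lambda}k$, for such $k$, defines a unitary operator
\[
U:H_1\to H_2,\qquad UA_1=A_2U,
\]
with $U\phi=\phi$ on $\Omega$ for $\phi\in E_1$. By \eqref{proj} and unique continuation, the same rule holds for all $k\in C_0^\infty(\omega)$. In particular
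\begin{equation}\label{UP}
UP_1k=P_2k,\qquad k\in C_0^\infty(\omega).
\end{equation}

\begin{definition}
Let $\Theta$ be an isometry between nonempty open subsets of $M_1^\inter$ and $M_2^\inter$. Use it to identify both with one set $O$. We call $\Theta$ \emph{compatible} if the following hold for every eigenfunction $\phi$ of $A_1$, with eigenvalue $\lambda$.
\begin{enumerate}
\item[(C1)] $U\phi=\phi$ on $O$.
\item[(C2)] For all $k,k'\in C_0^\infty(O)$ and all large $z$,
\[
b_1(\phi,R_{z+\lambda}P_1k;R_zP_1k')=b_2(U\phi,R_{z+\lambda}P_2k;R_zP_2k').
\]
\end{enumerate}
\end{definition}

Condition (C1) implies that $Uv=v$ on $O$ for all $v\in H_1$. By unitarity it also gives $UP_1k=P_2k$ for $k\in C_0^\infty(O)$. Hence $P_1k=P_2k$ and $R_zP_1k=R_zP_2k$ on $O$ for such $k$.

The map $\Phi|_\Omega$ is compatible. We have already checked (C1). For (C2), apply Lemma \ref{lem:second} on the disjoint union $M_1\sqcup M_2$, with forces equal on the two copies of $\Omega$ and with the functional $(v_1,v_2)\mapsto\inner{v_1-v_2,k'}$. By Proposition \ref{prop:local} and Lemma \ref{lem:ucp}, the difference of the two sides of (C2) is a polynomial in $z$. By \eqref{b} it tends to zero as $z\to+\infty$, so it vanishes.

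\begin{lemma}\label{lem:extend}
An isometry $\Theta$ defined on a connected open set $O\subset M_1^\inter$, with values in $M_2^\inter$, is compatible if its restriction to a nonempty open subset $O'$ is compatible.
\end{lemma}

\begin{proof}
Lemma \ref{lem:ucp}, applied to $U\phi-\phi$, gives (C1). Write $\phi_1=\phi$ and $\phi_2=U\phi$. For $k\in C_0^\infty(O')$, the two sides of (C2) equal $\inner{y_j,k'}$, where
\[
y_j=R_zB_j(\phi_j,R_{z+\lambda}P_jk).
\]
By (C1), $y_1$ and $y_2$ solve the same inhomogeneous Stokes system on $O$. They agree on $O'$, hence on $O$ by Lemma \ref{lem:ucp}. Thus (C2) holds for $k\in C_0^\infty(O')$ and $k'\in C_0^\infty(O)$.

Now fix $k'\in C_0^\infty(O)$ and put $w_j=R_zP_jk'$. The two sides of (C2) equal $\inner{y_j',k}$, where
\[
y_j'=-R_{z+\lambda}P_j\big(\Def w_j(\phi_j,\cdot)\big).
\]
Again these forms solve the same system on $O$ and agree on $O'$. So they agree on $O$.
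\end{proof}

\subsection{Reconstruction of the metric in a geodesic ball}

\begin{proposition}\label{prop:ball}
Let $\Theta$ be a compatible isometry defined near $y_1$, and let $r$ be admissible at both $y_1$ and $y_2=\Theta(y_1)$. Then $\exp_{y_2}\circ\,d\Theta\circ\exp_{y_1}^{-1}$ is a compatible isometry between the balls of radius $r$ about $y_1$ and $y_2$.
\end{proposition}

\begin{proof}
Use this map to identify both balls with $\{\rho<r\}\subset\RR^n$. Then $g_1$ and $g_2$ are both in normal coordinates. For small $r_0$, the identification equals $\Theta$ on $\{\rho<2r_0\}$. Let $s_0$ and $c$ be as in Section \ref{sec:WKB}; the form $k_\tau$ is the same for both metrics. Let $k\in C_0^\infty(\{\rho<r_0\})$ and $h_j=P_jk=k-dq_j$.

For $k'=k_\tau$, the two sides of (C2) are the Laplace transforms of
\[
J_j(t)=\int_0^tb_j\big(e^{-(t-\sigma)\lambda}\phi_j,\,e^{-(t-\sigma)A_j}h_j;\,e^{-\sigma A_j}k_\tau\big)\,d\sigma,
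\]
where $\phi_1=\phi$ and $\phi_2=U\phi$. Hence $J_1=J_2$ for $t>0$. As $k_\tau\in V_j$, the bound \eqref{b} shows that $J_j$ is holomorphic for $\operatorname{Re}t>0$ and continuous up to the imaginary axis. We replace $t$ by $it$, cancel the factor $ie^{-it\lambda}$, and take linear combinations of eigenfunctions. For $v_1\in E_1$ and $v_2=Uv_1$ we find that
\[
\int_0^tb_j\big(e^{i\sigma A_j}v_1^{(j)},\,e^{-i(t-\sigma)A_j}h_j;\,e^{-i\sigma A_j}k_\tau\big)\,d\sigma,
\qquad v_1^{(j)}:=v_j,
\]
is independent of $j$. Multiply by $\tau^2\chi(\tau t)$, with $\chi$ as in Lemma \ref{lem:probe}, and integrate over $t>0$. With $s=\tau\sigma$, it follows that
\[
\int_0^{s_0}b_j\big(e^{isA_j/\tau}v_j,\,u_{\tau,j}(s);\,w_{\tau,j}(s)\big)\,ds
\]
is independent of $j$. Since $u_{\tau,j}$ is bounded for fixed $\tau$, this extends by \eqref{b} to all $v_1\in H_1$. We choose $v_1=\overline{k_\tau}$. Then $v_2=\overline{k_\tau}$, and the first argument of $b_j$ is $\overline{w_{\tau,j}(s)}$.

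By Lemma \ref{lem:probe}, and because $X$ is arbitrary, the integral $\int h_j(\p_\rho)|c_{0,j}(s)|^2dV_j$ is independent of $j$ for $0<s<s_0$. By \eqref{push}, the measure $|c_{0,j}(s)|^2dV_j$ is also independent of $j$. Varying $c$, $s$ and $s_0$, we conclude that
\[
\p_\rho q_1=\p_\rho q_2\qquad\text{on }\{r_0<\rho<r\}.
\]
On $\{\rho<2r_0\}$ we have $h_1=h_2$ by (C1), so we may normalize $q_1=q_2$ there. Hence $q_1=q_2$ on the whole ball.

Fix $x$ with $r_0<\rho(x)<r$. By Lemma \ref{lem:runge}, we can choose $k$ so that $x$ is a critical point of $q_1$ with any prescribed $g_1$-traceless Hessian. At a critical point the Hessian does not depend on the metric. It is also $g_2$-traceless, since $q_1=q_2$ is $g_2$-harmonic near $x$. Thus $g_2(x)$ is a multiple of $g_1(x)$. As $\p_\rho$ has unit length in both metrics, $g_1(x)=g_2(x)$. The identification is therefore an isometry, and Lemma \ref{lem:extend} shows that it is compatible.
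\end{proof}

\subsection{Reconstruction of the metric on the entire manifold}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $O\subset M_1^\inter$ be the union of the domains of all compatible isometries. It is open and nonempty. If $\Theta$ is compatible near $x$, then
\begin{equation}\label{abs}
|U\phi(\Theta x)|=|\phi(x)|,\qquad\phi\in E_1.
\end{equation}
By Lemma \ref{lem:int}, the functions $|\phi|$, $\phi\in E_j$, separate the points of $M_j^\inter$ and have no common zero there. So \eqref{abs} determines $\Theta x$, and the compatible isometries glue to a local isometry $\Psi:O\to M_2^\inter$.

Let $y_\nu\in O$ converge to $x\in M_1^\inter$. Along a subsequence, $\Psi(y_\nu)\to x'\in M_2$. By \eqref{abs} some element of $E_2$ is nonzero at $x'$, so $x'\notin\p M_2$. Hence one radius $r$ is admissible at $y_\nu$ and $\Psi(y_\nu)$ for all large $\nu$. Proposition \ref{prop:ball} gives $x\in O$. By connectedness, $O=M_1^\inter$.

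The same argument with $U^{-1}$ gives an inverse of $\Psi$. Thus $\Psi:M_1^\inter\to M_2^\inter$ is an isometry. It extends to the metric completions $M_1$ and $M_2$. The extension preserves the distance to the boundary, so it is smooth in boundary normal coordinates. By (C1), $U=\Psi_*$.

Now \eqref{UP} gives $\Psi_*dk=dk$ for $k\in C_0^\infty(\omega)$. Comparing supports, we get $\Psi=\Phi$ on $\omega$. Finally, linearizing \eqref{hypU} at zero gives $\ell_1\Pi_{1,\lambda}k=\ell_2\Pi_{2,\lambda}k$. By Lemmas \ref{lem:ucp} and \ref{lem:int}, $\ell_1v=\ell_2\Psi_*v$ for all $v\in W_1$. Such forms take arbitrary values at two distinct interior points. Hence $\Psi(x_1)=x_2$ and $d\Psi(e_1)=e_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:single}}\label{sec:single}

\subsection{Construction of the force}

Let $\norm\cdot_*$ be the norm of $C^m([0,T];H_K^m)$. Elements of this space whose derivatives of order at most $m$ vanish at $t=0$ are continuously included in $\cY^m$ on each manifold. Nothing in this subsection depends on the manifolds.

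\emph{A piecewise polynomial force.} Choose a countable $\norm\cdot_*$-dense subset of $C_0^\infty((0,T)\times K^\circ)$, and a sequence $(\theta_\nu)$ in which each of its members occurs infinitely often. Choose $t_\nu>0$ with $4t_1<T$, $4t_{\nu+1}\le t_\nu$ and $\theta_\nu=0$ for $t\le4t_\nu$. Let $\chi_\nu\in C_0^\infty(t_\nu,4t_\nu)$ equal one near $[2t_\nu,3t_\nu]$. Take a polynomial $\pi_\nu$ in $t$, with coefficients in $C_0^\infty(K^\circ)$, so close to $\theta_\nu$ that
\[
\norm{\pi_\nu-\theta_\nu}_*+\norm{\chi_\nu\pi_\nu}_*\le2^{-\nu}.
\]
Put $f_\circ=\sum_\nu\chi_\nu\pi_\nu$. Let $f_\nu$ equal $f_\circ$ for $t\le2t_\nu$ and $\pi_\nu$ for $t\ge2t_\nu$. Then
\begin{equation}\label{fnu}
f_\nu=f_\circ\text{ on }[0,3t_\nu],\qquad\norm{f_\nu-\theta_\nu}_*\to0.
\end{equation}

\emph{Tolerances.} Let $\zeta_\nu$ be smooth, supported in $(2t_\nu,T]$, and equal to one on $I_\nu=[\frac52t_\nu,T]$. Choose $\rho_\nu>0$ such that, for complex $|\mu|\le\rho_\nu$,
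\begin{equation}\label{radius}
\norm{\mu\zeta_\nu'}_{C^m}+\norm{(1+\mu\zeta_\nu')f_\nu(\cdot+\mu\zeta_\nu)-f_\nu}_*\le1/\nu.
\end{equation}
Let $N_\nu\subset\mathbb C$ be the $\rho_\nu$-neighborhood of $I_\nu$. By Montel's theorem and the identity theorem, there is $\eta_\nu\in(0,1/\nu)$ such that every holomorphic function $Y$ on $N_\nu$ satisfies
\begin{equation}\label{montel}
\sup_{N_\nu}|Y|\le1\ \text{ and }\sup_{[5t_\nu/2,\,3t_\nu]}|Y|\le\eta_\nu\quad\Longrightarrow\quad|Y(T)|\le1/\nu.
\end{equation}
Let $\tilde\chi_\nu$ be a smooth cutoff equal to one on $[0,3t_\nu]$ and zero for $t\ge4t_\nu$.

\emph{A rough profile.} There is $f_\sharp\in H^m_K$ such that $df_\sharp$ is not microlocally in $H^m$ at any point of $T^*K^\circ\setminus0$. To see this, take countably many scalar pseudodifferential operators $\Lambda$ of order zero, each elliptic somewhere over $K^\circ$, such that every open cone in $T^*K^\circ\setminus0$ contains the microsupport of one of them. Oscillating forms show that $\Lambda d$ is not bounded from $H^m_K$ to $H^m$. By the open mapping theorem, $\{f\in H_K^m:\Lambda df\in H^m\}$ is meagre. Choose $f_\sharp$ outside all these sets.

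\emph{An analytic force.} We use Whitney's approximation theorem \cite[Lemma 6]{Wh}: a $C^m$ function on an open interval can be approximated by a real analytic function, together with its derivatives of order at most $m$, within any positive continuous tolerance. The proof, by successive Gaussian convolutions, is unchanged for functions with values in a Banach space.

Let $\gamma_\circ$ be a smooth function on $(0,\infty)$ with $\gamma_\circ=0$ for $t\le4t_1$ and $\gamma_\circ(T)=1$. Approximate $(f_\circ,\gamma_\circ)$ by an analytic map $(F,\gamma):(0,\infty)\to H^{m+1}_K\times\RR$, and set
\[
f_*=F+\gamma f_\sharp.
\]
We take the tolerance less than one, and tending to zero so fast as $t\to0$ that
\begin{equation}\label{close}
\norm{\tilde\chi_\nu(f_*-f_\circ)}_*\le\eta_\nu\qquad\text{for all }\nu.
\end{equation}
Then $f_*\in C^m([0,T];H_K^m)$, its derivatives of order at most $m$ vanish at $t=0$, and it is analytic for $t>0$. Since $\gamma(T)\ne0$,
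\begin{equation}\label{rough}
df_*(T)\text{ is nowhere microlocally in }H^m\text{ over }K^\circ.
\end{equation}
By \eqref{time}, the solutions $u_j=u_j^{\eps f_*}$ are analytic on $(0,T]$ with values in $H^{m+1}$.

\subsection{Observation at a single point}

\begin{proof}[Proof of Theorem \ref{thm:single} in case (b)]
Write $Y(f,t)=\ell_1u_1^f(t)-\ell_2u_2^f(t)$. By analyticity, $Y(\eps f_*,t)=0$ for all $t\in[0,T]$. Fix a member $\theta$ of the dense set with $\eps\theta\in\cF_1\cap\cF_2$, and let $\nu\to\infty$ through the indices with $\theta_\nu=\theta$. The constants below do not depend on $\nu$.

By \eqref{fnu} and \eqref{close}, the forces $\eps f_\nu$ and $\eps(f_\nu+\tilde\chi_\nu(f_*-f_\circ))$ tend to $\eps\theta$ and differ by $O(\eta_\nu)$. The second one equals $\eps f_*$ on $[0,3t_\nu]$. Proposition \ref{prop:direct} therefore gives
\[
|Y(\eps f_\nu,t)|\le C\eta_\nu,\qquad0\le t\le3t_\nu.
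\]

Next apply \eqref{time} to $\eps f_\nu$ and $\zeta_\nu$. By \eqref{radius}, for large $\nu$ and $|\mu|\le\rho_\nu$, the pairs $(\mu\zeta_\nu',F_\mu)$ lie in the neighborhood of $(0,\eps\theta)$ given by Proposition \ref{prop:direct}. Thus $Y(\eps f_\nu,\cdot)$ extends holomorphically to the disc of radius $\rho_\nu$ about each point of $I_\nu$, with the bound $C$. These extensions agree on overlaps and define a holomorphic function on $N_\nu$. By \eqref{montel}, $|Y(\eps f_\nu,T)|\le C/\nu$. In the limit, $Y(\eps\theta,T)=0$.

By density, $Y(f,T)=0$ for all $f\in C_0^\infty((0,T)\times K^\circ)$ that belong to $\cF_1\cap\cF_2$. Theorem \ref{thm:point}, with $K^\circ$ in place of $\omega$, completes the proof.
\end{proof}

\subsection{Observation at a single time}

A snapshot does not directly determine the time derivatives of the velocity, because the harmonic part of the pressure is unknown. The rough part of the force removes this ambiguity.

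\begin{proof}[Proof of Theorem \ref{thm:single} in case (a)]
Let $u_1(T)=u_2(T)$ on the nonempty open set $O\subset K^\circ$. We differentiate $Au_j=\eps Pf_*-\p_tu_j-B(u_j,u_j)$ in time and use \eqref{ell}. This gives
\begin{equation}\label{reg}
\p_t^\nu u_j(T)\in H^{m+2},\qquad\nu\ge0.
\end{equation}
Applying $d$ to \eqref{NS}, and writing $\cL$ for the Lie derivative, we get
\begin{equation}\label{vort}
\p_tdu_j-\Delta_{H,j}\,du_j+\cL_{u_j}du_j-\kappa\,d(\Ric_ju_j)=\eps\,df_*.
\end{equation}
Let $\varpi=du_1(T)=du_2(T)$ on $O$. By \eqref{reg} and \eqref{vort},
\[
\Delta_{H,j}\varpi+\eps\,df_*(T)\in H^m_\loc(O),\qquad j=1,2.
\]
In view of \eqref{rough}, $\varpi$ is nowhere microlocally in $H^{m+2}$ over $O$. On the other hand, $(\Delta_{H,1}-\Delta_{H,2})\varpi\in H^m_\loc(O)$. This operator has the scalar principal symbol $|\xi|^2_{g_2}-|\xi|^2_{g_1}$. By microlocal elliptic regularity the symbol must vanish everywhere. So $g_1=g_2$ on $O$.

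On $O$, the difference $w=u_1-u_2$ now satisfies $d^*w=0$ and
\begin{equation}\label{diff}
\p_tdw-\Delta_Hdw+\cL_{u_1}dw+\cL_wdu_2-\kappa\,d(\Ric w)=0.
\end{equation}
We show by induction that all time derivatives of $w$ vanish at $T$. Let $\nu\ge1$, suppose that those of order less than $\nu$ vanish, and put $y=\p_t^\nu w(T)$. Differentiating \eqref{diff} $\nu-1$ times gives $dy=0$. As $d^*y=0$, the form $y$ is smooth. Differentiating $\nu$ times and using \eqref{reg} gives
\[
\cL_y\varpi=\kappa\,d(\Ric y)-d\,\p_t^{\nu+1}w(T)\in H^{m+1}_\loc(O).
\]
The operator $\cL_y$ has the scalar principal symbol $i\xi(y)$. Wherever this is nonzero, $\varpi$ would be microlocally in $H^{m+2}$. Hence $y=0$, which completes the induction.

By analyticity in time, $u_1=u_2$ on $(0,T]\times O$. Thus (b) holds for any point sensor located in $O$, and the theorem follows.
\end{proof}

\end{document}
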